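# The Castelnuovo–Enriques theorem for threefolds and the Balletti–Kasprzyk conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L$ be a linear system of non-ruled surfaces $S$ on a complex threefold. Suppose that $\mathcal L$ defines a generically finite map and is not a scroll. We prove that $\deg\mathcal L\le 36\chi(\mathcal O_S)$ and $\dim\mathcal L\le 16p_g(S)+22$. Both bounds are attained for every $p_g\ge1$. In the toric case we deduce the conjecture of Balletti and Kasprzyk: a lattice $3$-polytope with interior lattice points satisfies $h_1^*\le16h_3^*+19$ and $h_2^*\le19h_3^*+16$.

## 1. Introduction

Let $C$ be an irreducible curve of genus $g\ge2$ on a surface, with $C^2>0$. The Castelnuovo–Enriques theorem [CC, Theorem 1.1] says that
$$C^2\le4g+4,\qquad \dim|C|\le3g+5, \tag{1}$$
unless the surface is ruled by rational curves meeting $C$ once. Its toric case is Scott's inequality for lattice polygons [Sc]. We prove the sharp three-dimensional versions of both results.

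**Theorem A.** *Let $X$ be a smooth complex projective threefold and $\mathcal L\subset|L|$ a base point free linear system with $L^3>0$. Assume that the general $S\in\mathcal L$ is not birationally ruled, and that $X$ is not covered by rational curves of $L$-degree one. Then*
$$L^3\le36\,\chi(\mathcal O_S),\qquad \dim\mathcal L\le16\,p_g(S)+22 .$$
*Both bounds are attained for every $p_g\ge1$. If $S$ is of general type, then also $L^3\le32\chi(\mathcal O_S)+7$.*

After resolving base points, the theorem applies to any mobile linear system defining a generically finite map.

For a lattice $3$-polytope $P$, write
$$\sum_{n\ge0}|nP\cap\mathbb Z^3|\,t^n=\frac{1+h_1^*t+h_2^*t^2+h_3^*t^3}{(1-t)^4}.$$
Then $h_1^*=|P\cap\mathbb Z^3|-4$, and $h_3^*$ is the number of interior lattice points. The Zaks–Perles–Wills simplex
$$T_k=\operatorname{conv}\{0,\,2e_1,\,3e_2,\,6(k+1)e_3\}$$
has $h^*$-vector $(1,16k+19,19k+16,k)$.

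**Theorem B** (conjectured in [BK, Conjecture 6.1]). *If $P$ has $k\ge1$ interior lattice points, then*
$$h_1^*\le16k+19,\qquad h_2^*\le19k+16 .$$
*In particular $|P\cap\mathbb Z^3|\le16k+23$. For $k\ge2$, this last bound is attained only by polytopes unimodularly equivalent to $T_k$.*

### Previous results and what is new

The degree bound in Theorem A was known in Kodaira dimension zero. Prokhorov proved the bound $72$ for K3 sections [P1]. For Enriques hyperplane sections the sharp bound is $32$ [P2, KLM]. We use [P1] and claim nothing new in this case. To my knowledge, Theorem A is new for all surfaces of positive Kodaira dimension.

Theorem B was known for $k\le2$, from the computer classifications of Kasprzyk [Ka] and Balletti–Kasprzyk [BK]. Recently Liu, Tang, Tao and Zhang [LTTZ] proved the three-dimensional Zaks–Perles–Wills conjecture, which bounds the normalized volume by $36(k+1)$. Their bound is the *sum* of the two inequalities in Theorem B. Combined with $k\le h_1^*\le h_2^*$ [Hi], it gives $h_1^*\le\frac{35}2(k+1)$ and $h_2^*\le34k+35$.

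Our proof is independent of [LTTZ]. It uses the classifications only for the inequality on $h_2^*$ when $k\le2$.

### Method

We follow Castelnuovo's adjunction method, as reconstructed by Castorena and Ciliberto [CC]. One passes to a minimal pair, on which the adjoint divisor is nef, and separates the case in which the adjoint system is composed with a pencil. In dimension three the extremal examples with $p_g\ge2$ occur in that case. When the adjoint is more positive, a Chern number inequality gives a better bound. In two borderline cases we iterate, applying (1) on an adjoint surface.

Several other ideas are borrowed.

- The minimal pairs are in the spirit of Mella's $\#$-minimal models [Me].
- Combining Bogomolov's inequality with foliations comes from work on Kawamata–Miyaoka inequalities for Fano varieties [LL, JLL, Li]. These papers contain Fano analogues of Lemma 3.2.
- The use of basis type divisors in Lemma 5.2 follows Codogni and Patakfalvi [CoP].

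## 2. Minimal pairs

A *pair* $(X,\mathcal L)$ consists of a smooth projective threefold and a linear system $\mathcal L\subset|L|$ such that:

- the base locus is finite and the general member $S$ is smooth;
- the associated rational map is generically finite;
- $K_X+L$ is pseudoeffective.

Then $L$ is nef and big. The pair is *minimal* if $K_S$ is nef. Put
$$H=L|_S,\qquad h=H^2,\qquad a=K_S\cdot H,\qquad \kappa=K_S^2,\qquad \chi=\chi(\mathcal O_S).$$
Let $D\le h$ be the *degree* of $\mathcal L$: the number of points outside the base locus common to three general members. For a sheaf $\mathcal E$ on $X$, put $\deg\mathcal E=c_1(\mathcal E)\cdot L^2$. Slopes and Harder–Narasimhan (HN) filtrations refer to this degree.

Besides standard surface theory and the threefold minimal model program [KM], we use the following results.

**(F1)** A semistable torsion-free sheaf $\mathcal E$ of rank $r$ satisfies $2\,\mathrm{ch}_2(\mathcal E)\cdot L\le c_1(\mathcal E)^2\cdot L/r$. This is Bogomolov's inequality; see [La, Theorem 3.2] for nef polarizations.

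**(F2)** A foliation whose HN slopes are all positive has algebraic, rationally connected leaves [CP, Theorem 1.1].

**(F3)** On a smooth projective surface, a big line bundle has no nonzero map to $\Omega^1$ (Bogomolov).

**(F4)** Let $f:S\to B$ be a relatively minimal fibration of genus at least $2$. Then $K_{S/B}$ is nef and $K_{S/B}^2\ge2\chi_f$, where $\chi_f=\deg f_*\omega_{S/B}$ [Xi].

**(F5)** Let $f:X\to B$ be a fibration over a curve, and put $R_f=\sum_t(X_t-(X_t)_{\rm red})$. Let $\Delta\ge0$ be a $\mathbb Q$-divisor such that, on the general fibre $Y$, the pair $(Y,\Delta|_Y)$ is klt and $K_Y+\Delta|_Y\sim_{\mathbb Q}0$. Then $K_{X/B}-R_f+\Delta$ is pseudoeffective [Dr, §4; CP].

**(F6)** A Gorenstein canonical Fano threefold has $(-K)^3\le72$ [P1].

**Lemma 2.1.** *Let $\mathcal L\subset|L|$ be base point free on a smooth projective threefold $X$, with $L^3>0$. The hypotheses of Theorem A hold if and only if $K_X+L$ is pseudoeffective.*

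*In that case a $(K_X+S)$-MMP ends with a terminal threefold $X_0$ with the following properties. The transform of $\mathcal L$ has finite base locus. Its general member $S_0$ is smooth and lies in the smooth locus of $X_0$. The map $S\to S_0$ is a morphism. The divisor $A=K_{X_0}+S_0$ is semiample.*

*Proof.* Run the MMP for the plt pair $(X,S)$. We prove by induction that:

- $X_i$ is terminal, and $S_i$ is smooth and lies in its smooth locus;
- $S\to S_i$ is a morphism;
- $X_i\dashrightarrow X$ is an open immersion near all but finitely many points of $S_i$.

The last property implies that the base locus on $X_i$ is finite, so $S_i$ is nef. The next extremal contraction $X_i\to T$ is therefore $K$-negative, and $X_{i+1}$ is terminal. Since the pair stays plt, $S_{i+1}$ is normal. Terminal threefold singularities are isolated, so $(K_{X_{i+1}}+S_{i+1})|_{S_{i+1}}=K_{S_{i+1}}$.

Let $\Sigma\subset T$ be the image of the exceptional locus. Take a common log resolution on which the preimage of $\Sigma$ is a divisor. The difference of the pullbacks of $K_{X_i}+S_i$ and $K_{X_{i+1}}+S_{i+1}$ is effective, and its support contains that preimage [KM, Lemma 3.38]. Restricting to the strict transform of $S$ gives the discrepancy inequalities
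$$a(E,S_{i+1})\ge a(E,S_i)\ge0$$
for every divisor $E$ over $S$. The first inequality is strict if $E$ lies over $\Sigma$. Hence no curve of $S_{i+1}$ lies over $\Sigma$, and $S_{i+1}$ is terminal, thus smooth. The inverse of $S_i\dashrightarrow S_{i+1}$ contracts no curve, so $S_i\to S_{i+1}$ is a morphism.

At a point of $S_{i+1}$, take the local index-one cover of the $\mathbb Q$-Cartier divisor $S_{i+1}$. The covering pair is plt, so the preimage of $S_{i+1}$ is a normal germ. Its punctured neighbourhood is a connected étale cover of a punctured ball in $\mathbb C^2$. The cover therefore has degree one. So $S_{i+1}$ is Cartier, and $X_{i+1}$ is smooth along it. This completes the induction.

Suppose the MMP ends with a Mori fibre space over $Z$. If $\dim Z\le1$, adjunction shows that $S$ is ruled. If $\dim Z=2$, the general fibre $C$ has $0<S_i\cdot C<2$, and it lifts to a rational curve of $L$-degree one on $X$. So the hypotheses of Theorem A force $K_X+L$ to be pseudoeffective.

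Conversely, let $K_X+L$ be pseudoeffective. Then so is $K_S$ for general $S$. A general member $C$ of a covering family of rational curves satisfies
$$L\cdot C\ge-K_X\cdot C\ge2. \tag{2}$$
Finally, $A$ is nef and $A-K_{X_0}$ is nef and big, so $A$ is semiample. ∎

Resolving the singular points of $X_0$ gives a minimal pair with the same $D$, $\dim\mathcal L$, $\chi$ and $p_g$ as the original system.

On a base point free model, two general members of $\mathcal L$ meet in a smooth irreducible curve $\Gamma$ with $2g(\Gamma)-2=(K_X+2L)\cdot L^2\ge D$. Clifford's theorem gives
$$\dim\mathcal L\le h^0(\Gamma,L|_\Gamma)+1\le D/2+2. \tag{3}$$

## 3. Slopes of the tangent bundle

For any pair, the normal sequence of $S$ and Noether's formula give
$$2\,\mathrm{ch}_2(T_X)\cdot L=h+3\kappa-24\chi. \tag{4}$$

Call $\xi\in N^1(S)_{\mathbb Q}$ *positive* if $\xi^2>0$ and $\xi\cdot H>0$, and *negative* if $-\xi$ is positive. Positive classes form a convex cone. They are big, with $\operatorname{vol}(\xi)\ge\xi^2$. Write $x^+=\max(x,0)$. By the Hodge index theorem,
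$$\xi\text{ not negative and }\xi\cdot H=xh\quad\Longrightarrow\quad \xi^2\le(x^+)^2h. \tag{5}$$

We also use the following elementary fact.

**(M)** If $z_1\ge\dots\ge z_n\ge0$ and $z_1+\dots+z_j\le y_1+\dots+y_j$ for all $j$, then $\sum z_i^2\le\sum y_i^2$.

Indeed, Abel summation gives $\sum z_i^2\le\sum z_iy_i$, and Cauchy–Schwarz finishes the proof.

**Lemma 3.1.** *Let $\mathcal E$ be torsion-free of rank $n$ on $X$. Its HN filtration has a coarsening with the following properties. For each successive quotient $\mathcal Q$, list the class $c_1(\mathcal Q)|_S/\operatorname{rk}\mathcal Q$ exactly $\operatorname{rk}\mathcal Q$ times, obtaining $\xi_1,\dots,\xi_n$. Then*
$$2\,\mathrm{ch}_2(\mathcal E)\cdot L\le\sum\xi_i^2,$$
*and $\xi_i-\xi_{i+1}$ is positive whenever the two classes come from different quotients.*

*Proof.* The inequality holds for the HN filtration by (F1). Suppose two adjacent quotients, of ranks $r,r'$ and classes $\xi,\xi'$, have $(\xi-\xi')^2\le0$. Merging them changes $\sum\xi_i^2$ by $-\frac{rr'}{r+r'}(\xi-\xi')^2\ge0$, and the slopes remain strictly decreasing. Repeat as long as possible. ∎

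We write $x_i=\xi_i\cdot H/h$. The partial sums of the $x_i$ are at most the corresponding sums for the HN filtration. If $\xi_i$ is negative, then so are all later $\xi_j$.

**Lemma 3.2.** *For any pair, every rank one subsheaf $\mathcal F\subset T_X$ has $\deg\mathcal F\le h/2$.*

*Proof.* We may assume that $\mathcal F$ is saturated and has positive degree. By (F2), the closure $C$ of a general leaf is a rational curve. By (2), $L\cdot C\ge2$. Approximating $L$ by ample classes, it suffices to prove
$$c_1(\mathcal F)\cdot G^2\le G^3/w,\qquad w=G\cdot C,$$
for every very ample $G$.

Flattening the family of leaves gives an integral projective threefold $U$, a birational morphism $U\to X$, and a flat morphism $p:U\to Z$ onto a smooth surface. Let $\Gamma$ be the intersection of two general members of $|G|$. It lies in the open set where $U\to X$ is an isomorphism and $\mathcal F$ is a subbundle.

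Put $\Theta=p_*\Gamma$ and $n=\Theta^2$. On $U$ we have
$$G^2\cdot p^*\Theta=n,\qquad G\cdot(p^*\Theta)^2=wn.$$
Here $n>0$, because the effective divisor $p^*\Theta$ has a component which is not exceptional over $X$. The Hodge index inequality gives $n^2\ge G^3\cdot wn$, so $n\ge wG^3$.

The integral surface $W=U\times_Z\Gamma$ has $(G|_W)^2=G^2\cdot p^*\Theta=n$. Let $\Gamma_0$ be the diagonal section of $W\to\Gamma$. The local leaves through the points of $\Gamma$ form a smooth analytic branch of $W$ along $\Gamma_0$, in which $\Gamma_0$ has normal bundle $\mathcal F|_\Gamma$. So, on a resolution of the normalization of $W$ which leaves this branch unchanged,
$$\Gamma_0^2=c_1(\mathcal F)\cdot G^2,\qquad G\cdot\Gamma_0=G^3.$$
The class $G-w\Gamma_0$ has degree zero on the fibres, so its square is at most zero. Therefore
$$w^2\Gamma_0^2\le2wG^3-n\le wG^3. \qquad∎$$

**Lemma 3.3.** *Let $(X,\mathcal L)$ be a minimal pair and $f:X\to B$ a fibration over a curve. Suppose that $R_f$ is disjoint from $S$ and that $S\to B$ has connected fibres of genus $g\ge2$. Then $\omega=K_{S/B}$ satisfies $\omega^2\ge h/16$.*

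*Proof.* Write $\omega^2=s^2h$ with $s\ge0$, and suppose $s<1/4$.

Let $\mathcal V=\ker(df)$. The image of $df$ is $f^*T_B(-R_f)$ tensored with the ideal of a subscheme of codimension at least two. It therefore has $\mathrm{ch}_2\cdot L\le0$. Also $3\kappa-24\chi=3\omega^2-24\chi_f$. Apply Lemma 3.1 to $\mathcal V$. By (4) and (F4),
$$\xi_1^2+\xi_2^2\ge h+3\omega^2-24\chi_f\ge(1-9s^2)h. \tag{6}$$
We have $\xi_1+\xi_2=H-\omega$, and $\omega\cdot H\ge sh$ by the index theorem. So $x_1+x_2\le1-s$. Moreover $x_1\le1/2$, either by Lemma 3.2 or because $x_1=x_2$.

*Neither class is negative.* Then (5), (M) and (6) give $1-9s^2\le\frac14+(\frac12-s)^2$. This says $10s^2-s\ge\frac12$, which is false for $0\le s<1/4$.

*Both classes are negative.* Then $\omega-H$ is positive, so $\omega^2>h$, a contradiction.

*Only $\xi_2$ is negative.* Then $\xi_1$ is the class of a line bundle mapping nontrivially to $T_X|_S$. Suppose its projection to the normal bundle $H$ were zero. On a general fibre $F$ of $S\to B$ we would have $\xi_1\cdot F\le2-2g$, and hence $\xi_2\cdot F\ge H\cdot F>0$. This is impossible for a negative class.

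So $H-\xi_1=\omega+\xi_2$ is effective, and $\xi_2^2\le\operatorname{vol}(-\xi_2)\le\omega^2$. Now (5) and (6) give $1-9s^2\le\frac14+s^2$, again false for $s<1/4$. ∎

**Lemma 3.4.** *Let $(X,\mathcal L)$ be a minimal pair with $S$ of general type, and put $\beta=\frac14\sqrt{D/h}$. The numbers $x_i$ associated with $T_X$ satisfy*
$$x_1\le\tfrac12,\qquad x_1+x_2\le1-\beta,\qquad x_1+x_2+x_3=1-a/h .$$

*Proof.* The equality follows from $c_1(T_X)|_S=H-K_S$. It suffices to prove the inequalities for the HN filtration itself. The first follows from Lemma 3.2 if $x_1>x_2$, and from the second if $x_1=x_2$.

If $x_2\le0$ or $x_2=x_3$, then Lemma 3.2 and $\sum x_i\le1$ give $x_1+x_2\le3/4\le1-\beta$.

Otherwise the HN filtration has a rank two member $\mathcal F$ with positive slopes. The bracket map $\bigwedge^2\mathcal F\to T_X/\mathcal F$ vanishes because $x_1+x_2>x_3$. By (F2), $\mathcal F$ is the foliation of a rational fibration $X\dashrightarrow B$.

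Resolve this map and the base locus of $\mathcal L$, and apply semistable reduction. We obtain a cover $B'\to B$ of some degree $n$ with $g(B')\ge1$, a smooth projective threefold $X'\to B'$ with reduced fibres, and a morphism $\psi:X'\to X$ of degree $n$. The moving part $\mathcal L'\subset|L'|$ of $\psi^*\mathcal L$ is base point free of degree $nD$. Since $(X,S)$ is canonical, $K_{X'}+L'$ is pseudoeffective. The general $S'\in\mathcal L'$ is of general type, and its fibres over $B'$ are connected of genus at least two.

The MMP of Lemma 2.1 for $X'$ takes place over $B'$, because $B'$ is not rational, and it keeps the fibres reduced. So Lemma 3.3 applies to the resulting minimal pair. Let $\omega'$ be the pullback to $S'$ of the relative canonical divisor of its minimal model. Then $\omega'$ is nef, $K_{S'/B'}-\omega'$ is effective, and $\omega'^2\ge nD/16$.

A normalized base change ramifies only along components of fibres. At the general point of such a component it changes only the coordinate transverse to the fibres, so it preserves the tangent sheaf of the foliation. Since $X'\to B'$ has reduced fibres, it follows that the class
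$$K_{X'/B'}+L'-\psi^*\bigl(L-c_1(\mathcal F)\bigr)$$
is supported on divisors whose images in $X$ have dimension at most one. A general $S$ meets these images in finitely many points. Restricting to $S'$ and intersecting with $\psi^*H$, we obtain
$$n(h-\deg\mathcal F)=K_{S'/B'}\cdot\psi^*H\ \ge\ \omega'\cdot\psi^*H\ \ge\ \sqrt{\omega'^2\cdot nh}\ \ge\ \tfrac n4\sqrt{Dh}.$$
Hence $x_1+x_2=\deg\mathcal F/h\le1-\beta$. ∎

## 4. Surfaces of general type

**Proposition 4.1.** *For a minimal pair with $S$ of general type,*
$$D\le\min(32\chi+7,\ 36\chi),\qquad \dim\mathcal L\le16\chi+5 .$$

*Proof.* By (3) it suffices to bound $D$. Apply Lemma 3.1 to $T_X$. By (4),
$$24\chi\ge h+3\kappa-\sum\xi_i^2. \tag{7}$$

*Suppose $\xi_3$ is negative.* Let $r$ be the rank of the last quotient. The big line bundle $-r\xi_3$ maps nontrivially to $\Omega_X^r|_S$, which is an extension of $\Omega_S^r$ by $\Omega_S^{r-1}(-H)$. By (F3), $r\ne1$.

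If $r=2$, then (F3) shows that $-2\xi_3$ maps nontrivially to $K_S$. If $r=3$, then $-3\xi_3=K_S-H$. In both cases, comparing volumes gives $\xi_2^2=\xi_3^2\le\kappa/4$.

If $\xi_1$ is negative, then $\xi_1^2\le\xi_3^2$, because $\xi_1-\xi_3$ is positive or zero. Otherwise $\xi_1^2\le h/4$. So (7) gives $24\chi\ge3h/4$, and $D\le32\chi$.

*Suppose no $\xi_i$ is negative.* Put $\alpha=a/h$. By (5), (M) and Lemma 3.4,
$$\sum\xi_i^2\le h\Bigl(\tfrac14+(\tfrac12-\beta)^2+\bigl((\beta-\alpha)^+\bigr)^2\Bigr).$$
Use $\beta\sqrt h=\sqrt D/4$, the index inequality $\alpha\sqrt h\ge\sqrt\kappa$, and $h\ge D$. Then (7) gives
$$24\chi\ge\tfrac{11}{16}D+3\kappa-\Bigl(\bigl(\tfrac14\sqrt D-\sqrt\kappa\bigr)^+\Bigr)^2 .$$
If $\kappa\ge D/16$, then $24\chi\ge7D/8$, so $D<32\chi$. Otherwise
$$24\chi\ge\tfrac58D+\tfrac12\sqrt{D\kappa}+2\kappa. \tag{8}$$
Suppose $D\ge32\chi+8$. Then (8) implies
$$4\chi\ge5+\sqrt{(8\chi+2)\kappa}+2\kappa .$$
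For $\chi=1,2,3$ this fails because $\kappa\ge1$; the closest case is $12<7+\sqrt{26}$. For $\chi\ge4$, Noether's inequality $\kappa\ge2\chi-6\ge2$ makes the right side at least $4\chi-7+\sqrt{68}>4\chi$.

Thus $D\le32\chi+7$, which is less than $36\chi$ for $\chi\ge2$. For $\chi=1$, inequality (8) gives $D\le35$. ∎

## 5. The other cases and the proof of Theorem A

Let $X_0$ and $A$ be as in Lemma 2.1. In this section $X\to X_0$ denotes a resolution of the singular points. The semiample divisor $A$ defines a fibration $X_0\to B$. Since $S$ is big and $A|_S=K_S$, the Kodaira dimension of $S$ is $\min(\dim B,2)$. Proposition 4.1 covers the case $\dim B\ge2$.

### 5.1. The adjoint divisor is torsion

If $B$ is a point, then $X_0$ is weak Fano. Kawamata–Viehweg vanishing gives $q(S)=0$, so $S$ is a K3 or an Enriques surface. Let $n$ be the order of $A$ in the class group. If $S$ is Enriques, then $n\ge2$.

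The cyclic cover defined by $A$ is a terminal Gorenstein weak Fano threefold of degree $nh$. Applying (F6) to its anticanonical model gives $nh\le72$. Hence $D\le36\chi$. By (3), $\dim\mathcal L\le38$ in the K3 case and $\dim\mathcal L\le20$ in the Enriques case, as required.

### 5.2. The adjoint divisor is composed with a pencil

Let $B$ be a curve of genus $b$, and let $f:X\to B$ be the induced fibration. A very general fibre $Y$ is a weak del Pezzo surface with $L|_Y=-K_Y$. Its degree $d$ satisfies $2\le d\le9$, because $\mathcal L|_Y$ defines a generically finite map.

The surface $S$ is elliptic over $B$, with fibre $F=S\cap Y$ and $H\cdot F=d$. Let $m_t$ be the multiplicities of its fibres and put $\mu=\sum(1-1/m_t)$. Kodaira's formula gives
$$K_{S/B}\equiv(\chi+\mu)F,\qquad a=d(\chi+2b-2+\mu). \tag{9}$$

**Lemma 5.1.** $(K_{X/B}-R_f+L)\cdot L^2\le d\chi$.

*Proof.* The exceptional divisors of $X\to X_0$ miss $S$, so we may compute on $X_0$. We write $X_t$ for its fibres.

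The Weil divisor $A$ is linearly trivial on the generic fibre and $\mathbb Q$-linearly trivial over $B$. Hence $A\sim\sum c_tX_t$, with $c_t\in\mathbb Q$ and each $c_tX_t$ integral. Restricting to $S$ and comparing with Kodaira's formula gives $c_t\equiv-1/m_t\pmod{\mathbb Z}$.

Thus $X_t/m_t$ is integral, and $X_t-(X_t)_{\rm red}\ge(1-1/m_t)X_t$. So $R_f\cdot L^2\ge d\mu$, and the lemma follows from (9). ∎

Put $N_m=h^0(Y,-mK_Y)$. An *$m$-basis type divisor* is $\frac1{mN_m}\sum\operatorname{div}(s_i)$, where $(s_i)$ is a basis of $H^0(Y,-mK_Y)$. Let $\delta_m$ be the infimum of the log canonical thresholds of such divisors. Then $\delta_m$ converges to the $\delta$-invariant $\delta(Y)$, which equals that of the anticanonical model [BJ].

**Lemma 5.2.** $h\le3d\chi/\min(\delta(Y),1)$.

*Proof.* Fix a rational number $0<c<\min(\delta(Y),1)$, and take $m$ so large that $c<\delta_m$. Let $V_j$ be the image of
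$$H^0(X,mL-jY)\to H^0(Y,-mK_Y).$$
Then $\sum_{j\ge0}\dim V_j=h^0(X,mL)$.

Working downwards in $j$, choose linearly independent sections $s_i\in V_{j_i}$ such that those with $j_i\ge j$ span $\sum_{l\ge j}V_l$. At least $\dim V_j$ of them have $j_i\ge j$, so
$$\sum j_i\ge h^0(X,mL)-N_m.$$
Lift the $s_i$ to divisors $G_i\in|mL-j_iY|$, and set
$$\Delta_1=\frac c{mN_m}\sum G_i\ \sim_{\mathbb Q}\ c'L-t_mY,\qquad c'\le c .$$
Since $h^0(X,mL)\sim hm^3/6$ and $N_m\sim dm^2/2$, we have $\liminf t_m\ge ch/(3d)$.

The $s_i$ are part of a basis, so $(Y,\Delta_1|_Y)$ is klt. Since $L$ is nef and big and $Y$ is very general, there is an effective $\Delta_2\sim_{\mathbb Q}(1-c')L$ such that $(Y,(\Delta_1+\Delta_2)|_Y)$ is still klt. By inversion of adjunction the same holds on the general fibre.

By (F5), $K_{X/B}-R_f+L-t_mY$ is pseudoeffective. Intersecting with $L^2$ and using Lemma 5.1 gives $t_m\le\chi$. Now let $m\to\infty$ and then $c\to\min(\delta(Y),1)$. ∎

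The $\delta$-invariants of Du Val del Pezzo surfaces were computed by Denisova [De]; the smooth cases are recalled there. Call $Y$ *special* if its anticanonical model is one of the following:

- degree $5$ with an $A_4$ point, for which $\delta=3/7$;
- degree $6$ with singularities $A_1+A_2$, for which $\delta=1/2$.

Each special surface has exactly one $(-1)$-curve. For all other $Y$, the tables give these lower bounds.

| $d$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| $\delta\ge$ | $3/10$ | $1/3$ | $3/8$ | $5/9$ | $3/5$ | $21/31$ | $3/4$ | $1$ |

Lemma 5.2 therefore gives
$$h\le32\chi\ \text{ if $Y$ is not special},\qquad h\le d(12-d)\chi\le36\chi\ \text{ if $Y$ is special}. \tag{10}$$
In the non-special case, (3) gives $\dim\mathcal L\le16\chi+2$.

**Lemma 5.3.** *If $Y$ is special, then $\dim\mathcal L\le16p_g(S)+22$. Equality forces $d=6$ and $h=36\chi$.*

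*Proof.* The unique $(-1)$-curves of the fibres sweep out a divisor of degree one on $F$. Hence $\mu=0$, and $K_S\equiv\nu F$ with $\nu=\chi+2b-2>0$.

Let $e\ge0$ be the least integer such that $t=\nu-e<h/d^2$. Then $t\ge0$. The divisor
$$M=H+eF-K_S\equiv H-tF$$
is big, since $M^2=h-2dt>0$ and $M\cdot F>0$. Let $N$ be the negative part of its Zariski decomposition. Put $\varepsilon=N\cdot F$ and $n=-N^2\ge0$. Then $H\cdot N=t\varepsilon-n\ge0$.

Since $(dN-\varepsilon H)\cdot F=0$, we have $(dN-\varepsilon H)^2\le0$. Hence
$$\varepsilon^2h\le d^2n+2d\varepsilon(t\varepsilon-n)\le\max(d^2,2d\varepsilon)\,t\varepsilon .$$
If $\varepsilon\ge1$, this gives $h\le d^2t$, a contradiction. So $\varepsilon<1$, and $\lfloor N\rfloor$ is vertical.

Kawamata–Viehweg vanishing on surfaces gives $H^1(S,K_S+M-\lfloor N\rfloor)=0$. The inclusion
$$f_*\mathcal O_S(K_S+M-\lfloor N\rfloor)\subset f_*\mathcal O_S(K_S+M)$$
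has torsion cokernel. Also $R^1f_*\mathcal O_S(K_S+M)=0$, since $M$ is relatively nef and big. By the Leray spectral sequence, $H^1(S,H+eF)=0$. Riemann–Roch now gives
$$\dim\mathcal L\le h^0(S,H+eF)=\chi+\tfrac12(h-d\nu)+de .$$

Recall that $d\in\{5,6\}$ and $h\le d(12-d)\chi$. If $e=0$, the right side is at most $16\chi+d-db$. If $e>0$, then $e\le\nu+1-h/d^2$, and the right side is at most
$$\bigl(1+\tfrac d2\bigr)\chi+\bigl(\tfrac12-\tfrac1d\bigr)h+db\le16\chi+6b .$$
Since $q(S)\ge b$, we have $16p_g(S)+22\ge16\chi+6+16b$. Both assertions follow. ∎

Together with Proposition 4.1 and $\chi\le p_g+1$, this proves the inequalities of Theorem A. It also proves:

**(E)** *If $p_g(S)\ge2$ and $\dim\mathcal L=16p_g(S)+22$, then $B$ is a curve, $Y$ is special of degree $6$, and $h=36\chi$.*

For sharpness, take the toric linear system of $T_k$. By the dictionary at the start of §6, it has $p_g=k$, $\chi=k+1$, degree $36(k+1)$ and dimension $16k+22$. This completes the proof of Theorem A. ∎

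**Corollary 5.4.** *Let $S\subset\mathbb P^N$ be a smooth non-ruled surface of degree greater than $36\chi(\mathcal O_S)$. Every irreducible threefold having $S$ as a hyperplane section is covered by lines.*

*Proof.* Such a threefold has finitely many singular points, and its general hyperplane section is a smooth deformation of $S$. Apply Theorem A to a resolution. ∎

## 6. Lattice polytopes: proof of Theorem B

Let $\tilde X$ be a projective toric resolution of the toric variety of $P$. Let $\tilde L$ be the base point free divisor defined by $P$, and let $\tilde S\in|\tilde L|$ be general. Then $\tilde L^3$ is the normalized volume of $P$, and
$$h^0(\tilde L)=|P\cap\mathbb Z^3|,\qquad h^0(K_{\tilde X}+n\tilde L)=|\operatorname{int}(nP)\cap\mathbb Z^3|\quad(n\ge1).$$
Thus $K_{\tilde X}+\tilde L$ is effective. The adjunction sequence gives $q(\tilde S)=0$, $p_g(\tilde S)=k$ and $\chi=k+1$. Theorem A now gives
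$$h_1^*=\dim|\tilde L|-3\le16k+19 .$$

The MMP of Lemma 2.1 is toric. The nef Cartier divisor $S_0$ on the toric variety $X_0$ is base point free. So on a toric resolution $X\to X_0$ of the singular points, the complete system $|L|$ is a minimal pair with $D=h$. The symbols $h,a,\kappa$ now refer to this pair.

### 6.1. The bound on $h_2^*$

For $k\le2$ the bound is part of the classifications [Ka, BK]. Assume $k\ge3$, so that $\chi\ge4$.

Ehrhart reciprocity gives $h_2^*=h^0(K_{\tilde X}+2\tilde L)-4k$. Let $\Gamma$ be the intersection of two general members of $|\tilde L|$. Restricting to $\tilde S$ and using vanishing and Riemann–Roch, we get
$$h^0(K_{\tilde X}+2\tilde L)=k+\chi+g(\Gamma)-1.$$
So $h_2^*=g(\Gamma)-2k$. The curve $\Gamma$ maps birationally onto a member of $|H|$, so $2g(\Gamma)-2\le h+a$. It therefore suffices to prove
$$h+a\le42\chi-12. \tag{11}$$

**The elliptic case.** The fibration $f:X\to\mathbb P^1$ is toric, so over $\mathbb C^*$ it is the product $Y\times\mathbb C^*$. By the proof of Lemma 5.1, multiple fibres of $S$ can occur only over $0$ and $\infty$. Every curve $C\subset Y$ extends to a divisor on $X$, so each $m_t$ divides $-K_Y\cdot C$.

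Hence $\mu=0$ if $d\le7$, since $Y$ then contains a $(-1)$-curve. Using a ruling or a line, we get $\mu\le1$ if $d=8$ and $\mu\le4/3$ if $d=9$. By (9), (10) and Lemma 5.2, we obtain the following bounds.

| $Y$ | upper bound for $h+a$ |
|---|---|
| special, $d=6$ | $42\chi-12$ |
| special, $d=5$ | $40\chi-10$ |
| not special, $d\le8$ | $40\chi-8$ |
| $d=9$ | $36\chi-6$ |

Each of them implies (11).

**The general type case.** Apply Lemma 3.1 to $T_X$. The tangent sheaf of a toric variety is generically generated by global sections, so $x_3\ge0$. Thus $\alpha=a/h$ lies in $[0,1]$. Lemma 3.4 holds with $\beta=1/4$, and (M) gives
$$\sum x_i^2\le\begin{cases}\frac5{16}+(\frac14-\alpha)^2,&0\le\alpha\le\frac14,\\[2pt] \frac14+(\frac12-\alpha)^2,&\frac14\le\alpha\le\frac12,\\[2pt] (1-\alpha)^2,&\frac12\le\alpha\le1.\end{cases}$$
In each range it follows that
$$1-\sum x_i^2+\tfrac13\alpha^2\ge\tfrac59(1+\alpha). \tag{12}$$
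Indeed, nine times the difference of the two sides is at least, respectively,
$$\tfrac58-\tfrac12\alpha-6\alpha^2,\qquad 6(\alpha-\tfrac16)(\tfrac12-\alpha),\qquad 6(\alpha-\tfrac12)(\tfrac53-\alpha).$$

Write $\xi_i=x_iH+\eta_i$. The $\eta_i$ lie in the negative definite space $H^\perp$, and $\sum\eta_i=\alpha H-K_S$. By Cauchy–Schwarz,
$$\sum\eta_i^2\le\tfrac13(\kappa-\alpha^2h).$$
Substituting in (7) and using (12), we obtain
$$\tfrac59(h+a)\le24\chi-\tfrac83\kappa .$$
This implies (11) whenever $4\kappa\ge\chi+10$. Since $\kappa\ge2\chi-6$ and $\chi\ge4$, the only remaining cases are $\chi=4$ with $\kappa\in\{2,3\}$.

**The two remaining cases.** Here $p_g(S)=3$ and $q(S)=0$. Write $|K_S|=|M|+Z$, with $Z$ the fixed part.

Suppose $|M|$ is composed with a pencil $|C|$. Then $M\equiv2C$ and $3\ge\kappa\ge2K_S\cdot C$, so $K_S\cdot C=1$. Then $C^2$ is odd, which gives $K_S\cdot C\ge2C^2\ge2$, a contradiction.

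So the canonical map has degree at least two onto $\mathbb P^2$, and $M^2\ge2$. If $Z\ne0$, the $2$-connectedness of canonical divisors gives $\kappa\ge M^2+M\cdot Z\ge4$. Hence $Z=0$, and $|K_S|$ has at most one base point, which is simple. The general $C\in|K_S|$ is therefore smooth and irreducible, of genus $\kappa+1$.

Since $H^1(X,K_X)=0$, the curve $C$ is cut out on $S$ by an adjoint surface in $|K_X+L|$. This surface is smooth along $C$. Let $G$ be a resolution of its component containing $C$. On $G$ we have $C^2=L\cdot C=a>0$.

As $C$ varies, these surfaces sweep out $X$. By (2), the general one is not ruled by rational curves meeting $C$ once. The Castelnuovo–Enriques theorem (1), applied to $(G,C)$, gives
$$a\le4(\kappa+1)+4.$$
By the index theorem $h\le a^2/\kappa$. So $h+a\le144$ if $\kappa=2$, and $h+a\le153$ if $\kappa=3$. Both are below $42\cdot4-12=156$. This proves (11).

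### 6.2. The equality case

Suppose $k\ge2$ and $|P\cap\mathbb Z^3|=16k+23$. The polytope of $(X,L)$ is a lattice polytope containing $P$. By Theorem A it has at most $16k+23$ lattice points, so it equals $P$.

By (E), $P$ has normalized volume $36(k+1)$, and $X$ has a toric fibration whose general fibre $Y$ is special of degree $6$. The anticanonical polygon of $Y$ is
$$Q=\operatorname{conv}\{(0,0),(2,0),(0,3)\}.$$
So, in suitable lattice coordinates, $P$ projects onto $Q$ along the third axis.

Let $\ell(u)$ be the length of the fibre of $P$ over $u\in Q$. The function $\ell$ is concave and nonnegative. Moreover $\ell(1,1)\le k+1$, since $P$ has only $k$ interior lattice points.

Choose an affine function $\lambda\ge\ell$ with equality at $(1,1)$. Let $\lambda_0,\lambda_1,\lambda_2\ge0$ be its values at the three vertices of $Q$, in the order listed. Then
$$36(k+1)=6\int_Q\ell\le6(\lambda_0+\lambda_1+\lambda_2)\le36\Bigl(\frac{\lambda_0}6+\frac{\lambda_1}2+\frac{\lambda_2}3\Bigr)=36\,\ell(1,1)\le36(k+1).$$
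Hence $\ell=\lambda$, $\lambda_1=\lambda_2=0$ and $\lambda_0=6(k+1)$.

The upper boundary of $P$ is concave, the lower boundary is convex, and their difference is affine. So both are affine. The fibre over $(1,1)$ has length $k+1$ and at most $k$ interior lattice points, so its endpoints are integral.

The lower boundary therefore takes integer values at $(1,1)$, $(2,0)$ and $(0,3)$. These points form an affine basis of $\mathbb Z^2$. An integral shear makes the lower boundary zero, and then $P=T_k$. ∎

## References

[BJ] H. Blum, M. Jonsson, *Thresholds, valuations, and K-stability*, Adv. Math. 365 (2020).

[BK] G. Balletti, A. M. Kasprzyk, *Three-dimensional lattice polytopes with two interior lattice points*, arXiv:1612.08918.

[CC] A. Castorena, C. Ciliberto, *On a theorem of Castelnuovo and applications to moduli*, arXiv:1008.3248.

[CoP] G. Codogni, Zs. Patakfalvi, *Positivity of the CM line bundle for families of K-stable klt Fano varieties*, Invent. Math. 223 (2021).

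[CP] F. Campana, M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS 129 (2019).

[De] E. Denisova, *δ-invariants of Du Val del Pezzo surfaces of degree ≥ 4*, arXiv:2304.11412; *of degree 3*, arXiv:2311.14181; *of degree 2*, arXiv:2410.12512.

[Dr] S. Druel, *On foliations with nef anti-canonical bundle*, Trans. Amer. Math. Soc. 369 (2017).

[Hi] T. Hibi, *A lower bound theorem for Ehrhart polynomials of convex polytopes*, Adv. Math. 105 (1994).

[JLL] C. Jiang, H. Liu, J. Liu, *Optimal upper bound for degrees of canonical Fano threefolds of Picard number one*, arXiv:2501.16632.

[Ka] A. M. Kasprzyk, *Canonical toric Fano threefolds*, Canad. J. Math. 62 (2010).

[KLM] A. L. Knutsen, A. F. Lopez, R. Muñoz, *On the extendability of projective surfaces and a genus bound for Enriques–Fano threefolds*, J. Differential Geom. 88 (2011).

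[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge Univ. Press, 1998.

[La] A. Langer, *Semistable sheaves in positive characteristic*, Ann. of Math. 159 (2004).

[Li] H. Liu, *A Kawamata–Miyaoka type inequality for Fano varieties of arbitrary Picard number*, arXiv:2511.13425.

[LL] H. Liu, J. Liu, *Kawamata–Miyaoka type inequality for ℚ-Fano varieties with canonical singularities*, arXiv:2308.10440.

[LTTZ] F. Liu, J. Tang, S. Tao, Z. Zhang, *The Zaks–Perles–Wills volume conjecture I: three-dimensional lattice polytopes*, arXiv:2611.22337.

[Me] M. Mella, *#-minimal models of uniruled 3-folds*, Math. Z. 242 (2002).

[P1] Yu. Prokhorov, *The degree of Fano threefolds with canonical Gorenstein singularities*, Sb. Math. 196 (2005).

[P2] Yu. Prokhorov, *On Fano–Enriques threefolds*, arXiv:math/0604468.

[Sc] P. R. Scott, *On convex lattice polygons*, Bull. Austral. Math. Soc. 15 (1976).

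[Xi] G. Xiao, *Fibered algebraic surfaces with low slope*, Math. Ann. 276 (1987).
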